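# The short range part of the neutrinoless double beta decay superformula at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The short range contribution to the $0\nu\beta\beta$ decay rate depends on 24 effective couplings. We derive their complete two-loop QCD and mixed QCD–QED anomalous dimensions. The result for the eight vector couplings $\epsilon_4,\epsilon_5$ is new and completes the QCD evolution in the superformula at next-to-leading logarithmic order. It follows from a closed formula for a product of any number of fermion fields in any Lorentz representation. We also give the conversion to regularization-independent operators, and the one-loop matching for a model with colour-neutral mediators.

*Keywords:* Double beta decay; Effective operators; Renormalization group

## 1. Introduction

Päs, Hirsch, Klapdor-Kleingrothaus and Kovalenko [1] expressed the short range part of the $0\nu\beta\beta$ rate through five classes of contact couplings $\epsilon_1,\dots,\epsilon_5$. Any model with heavy mediators can be constrained by matching onto them. The couplings have since been reduced to a basis of 24 [2,3], and the hadronic and nuclear parts have been reworked [3–5] (see [6] for a review).

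A model fixes the couplings at a high scale, whereas matrix elements refer to scales of a few GeV. The evolution between the two was introduced at leading logarithmic (LL) order in [7]. The master formula of [5] also uses LL evolution, with a corrected matrix for the vector operators.

In sixteen of the operators the four quarks form a Lorentz scalar, as in neutral meson mixing. Their two-loop QCD matrices are known [8,9], and two-loop running has been applied to $0\nu\beta\beta$ decay in [10]. In the other eight the quarks form a Lorentz vector. These are covered neither by [8,9], nor by the recent general two-loop results for dimension-six four-fermion operators [11], nor by those for six-quark operators [12]. To our knowledge only their one-loop QCD evolution is known. The general rate has therefore not been available at next-to-leading logarithmic (NLL) order.

Here we supply the missing matrix, and the QED terms for all 24 operators. We use the open-index scheme of Kränkl and Manashov [13] and their two-line graphs, which they computed for baryon operators. We compute the three-line graphs for arbitrary colour. One of these graphs vanishes for baryons but is needed here.

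## 2. General parametrization

The Lagrangian is [1,3]

$$
\mathcal L=\frac{G_F^2}{2m_p}\sum_k\epsilon_kO_k ,\tag{1}
$$

$$
O_1=J_XJ_Y\,j,\quad O_2=J_X^{\mu\nu}J_{X\mu\nu}\,j,\quad O_3=J_X^\mu J_{Y\mu}\,j,\quad O_4=J_X^\mu J_{Y\mu\nu}\,j^\nu,\quad O_5=J_X^\mu J_Y\,j_\mu .
$$

The quark currents are $\bar u\,\Gamma(1\pm\gamma_5)d$ with $\Gamma=1,\gamma^\mu,\sigma^{\mu\nu}$ and chiralities $X,Y\in\{R,L\}$. The lepton currents are $j=\bar e(1\pm\gamma_5)e^c$ and $j^\mu=\bar e\gamma^\mu\gamma_5e^c$. All other lepton bilinears vanish by Fermi statistics.

Put $\eta=+1$ for $X=Y$ and $\eta=-1$ for $X\ne Y$, and define $\hat O_4=i\eta O_4$ and $\hat\epsilon_4=-i\eta\epsilon_4$. A tilde denotes crossed colour indices. The Fierz identities give

$$
\tilde O_3^{XX}=O_3^{XX},\quad \tilde O_1^{XX}=-\tfrac12O_1^{XX}-\tfrac18O_2^{XX},\quad \tilde O_1^{LR}=-\tfrac12O_3^{LR},\quad \tilde O_5=\tfrac12(\hat O_4-O_5).\tag{2}
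$$

Gauge interactions preserve the chirality of each field, so the operators split into four types of sector:

- **A** (4 operators): $O_3^{XX}$.
- **B** (8 operators): $O_\pm=O_1^{XX}\pm\tilde O_1^{XX}$.
- **C** (4 operators): $O_1^{LR},\ \tilde O_1^{LR}$.
- **V** (8 operators): $O_\pm=O_5\pm\tilde O_5$.

The half-life for a $0^+\to0^+$ transition has the form [5]

$$
T_{1/2}^{-1}=G_{01}\big(|\mathcal A_L|^2+|\mathcal A_R|^2\big)-2(G_{01}-G_{04})\,{\rm Re}\,\mathcal A_L^*\mathcal A_R+G_{09}|\mathcal A_V|^2+G_{06}\,{\rm Re}\big[(\mathcal A_L-\mathcal A_R)\mathcal A_V^*\big].\tag{3}
$$

The phase space factors are those of [5], with $g_A^4$ absorbed. The amplitudes $\mathcal A_{L,R}$ collect the scalar operators with left- or right-handed electrons, and $\mathcal A_V$ collects sector V. Each amplitude is a sum over sectors of

$$
\mathcal M^T(\mu)\,U(\mu,\Lambda)\,\epsilon(\Lambda),\tag{4}
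$$

where $\mathcal M_k(\mu)$ is the nuclear matrix element of the renormalized operator $O_k(\mu)$. The evolution matrix $U$ solves

$$
\frac{d\epsilon}{d\ln\mu}=\gamma^T\epsilon,\qquad \gamma=a\gamma^{(0)}+a^2\gamma^{(1)}+a_e\gamma^{(e)}+aa_e\gamma^{(se)}+\dots\tag{5}
$$

with $a=\alpha_s/4\pi$ and $a_e=\alpha/4\pi$.

Our result is Table 1, which lists all four matrices in every sector. In particular, for all four chirality choices and $f$ active flavours, the QCD evolution of the vector couplings is

$$
\frac{d}{d\ln\mu}\begin{pmatrix}\epsilon_5\\ \hat\epsilon_4\end{pmatrix}=\left[a\begin{pmatrix}-5&-5\\ \frac13&\frac{17}3\end{pmatrix}+a^2\begin{pmatrix}\frac{283}{6}-\frac{43}{9}f&-\frac{155}{6}+\frac59f\\[2pt] \frac{49}{18}-\frac1{27}f&\frac{1967}{18}-\frac{161}{27}f\end{pmatrix}\right]\begin{pmatrix}\epsilon_5\\ \hat\epsilon_4\end{pmatrix}\tag{6}
$$

in the scheme defined below.

## 3. Two-loop anomalous dimensions

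### 3.1 Scheme and general formula

Consider a gauge singlet product $\psi_1\otimes\dots\otimes\psi_n$ of massless fermion fields with open Dirac indices. We write $\bar u$ and $\bar e$ as charge-conjugate fields. We assume that no two fields can be contracted with each other, which holds for $\bar u\bar u\,dd\,\bar e\bar e$.

Following [13], we work in $d=4-2\varepsilon$ dimensions. We subtract, in the $\overline{\rm MS}$ sense, the poles that multiply contracted products of antisymmetrized Dirac matrices. The renormalized product is finite and is then contracted with four-dimensional tensors. Fierz identities therefore hold exactly, and no evanescent operators remain.

Define

- $t_{ij}=T_i^aT_j^a$ and $C_i=t_{ii}$;
- $s_{ij}=\vec\sigma_i\cdot\vec\sigma_j$ and $w_{ij}=0$ if fields $i$ and $j$ have equal chirality;
- $s_{ij}=0$ and $w_{ij}=1$ if they have opposite chirality.

Let $T_f$ be the total index of the Dirac fermions, so that $T_f=f/2$ in QCD. We shall show that

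$$
\gamma^{(0)}=-2\sum_{i<j}t_{ij}s_{ij},\tag{7}
$$

$$
\begin{aligned}
\gamma^{(1)}={}&\sum_iC_i\Big(\tfrac{17}2C_A-\tfrac32C_i-2T_f\Big)\\
&+\sum_{i<j}\Big\{t_{ij}^2\,(4s_{ij}-12+15w_{ij})+6C_At_{ij}w_{ij}+\big[4(C_i+C_j)-\tfrac{71}9C_A+\tfrac49T_f\big]t_{ij}s_{ij}\Big\}\\
&+\sum_{i<m}\sum_{j\ne i,m}w_{ij}s_{im}\{t_{ij},t_{jm}\}\;-\;3\sum_{i<j<m}[t_{ij},t_{jm}][s_{ij},s_{jm}].
\end{aligned}\tag{8}
$$

We use Euclidean space and Feynman gauge. The symbol $\int_k$ denotes the $\overline{\rm MS}$ loop measure multiplied by $16\pi^2$. Write the renormalized product as $Z$ times the bare one, with

$$
Z=1+\frac{aZ_{11}}{\varepsilon}+a^2\Big(\frac{Z_{22}}{\varepsilon^2}+\frac{Z_{21}}{\varepsilon}\Big).
$$

Then $\gamma=-(dZ/d\ln\mu)Z^{-1}$ gives

$$
\gamma^{(0)}=2Z_{11},\qquad\gamma^{(1)}=4Z_{21}-2(Z_{11}^2)_1 .\tag{9}
$$

Here $(\cdot)_1$ is the coefficient of $\varepsilon$ after reduction to antisymmetrized products.

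Let $G_{ij}=(\gamma_{\mu\nu})_i(\gamma_{\mu\nu})_j$ with $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, and let $H_{ij}$ be the analogous product of rank four. In $d$ dimensions

$$
G_{ij}^2=H_{ij}+4(d-2)G_{ij}+2d(d-1),\tag{10}
$$

while the reduction of $G_{ij}G_{jm}$ has $d$-independent coefficients. At $d=4$ one has $G_{ij}=-4s_{ij}$ and $H_{ij}=24(1-2w_{ij})$.

**One loop.** At zero external momenta, gluon exchange between lines $i$ and $j$ gives

$$
-a\,t_{ij}\int_k\frac{\Theta_{ij}(k/|k|)}{k^4},\qquad \Theta_{ij}(n)=(n\!\!\!/\gamma_\mu)_i(n\!\!\!/\gamma_\mu)_j,\qquad\langle\Theta_{ij}\rangle=1+\frac{G_{ij}}d .\tag{11}
$$

Brackets denote the angular average. The unit matrix cancels against the field renormalization, because $\sum_{i<j}t_{ij}=-\frac12\sum_iC_i$ on a singlet. Hence $Z_{11}=\frac14\sum t_{ij}G_{ij}$, which proves (7). By (10),

$$
-2(Z_{11}^2)_1=\sum_{i<j}t_{ij}^2\big(G_{ij}+\tfrac72\big).\tag{12}
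$$

**One- and two-line graphs.** The field renormalization, eq. (21) of [13], gives the first line of (8). The graphs that involve two lines are listed in eq. (29) of [13]. Each is a group factor times a colour-independent integral. Dividing out the baryon value of the group factor gives, per pair:

| Graph | Group factor | Baryon value | Contribution to $4Z_{21}$, divided by the group factor |
|---|---|---|---|
| fermion self-energy | $t(C_i+C_j)$ | $-16/9$ | $G/4$ |
| gluon self-energy, gauge loops | $tC_A$ | $-2$ | $17G/36$ |
| gluon self-energy, fermion loop | $tT_f$ | $-f/3$ | $-G/9$ |
| abelian vertex | $t(C_i+C_j-C_A)$ | $2/9$ | $-5G/4$ |
| non-abelian vertex | $tC_A$ | $-2$ | $2-G/4$ |
| crossed ladder | $t^2+tC_A/2$ | $-5/9$ | $2+G-H/4$ |
| ladder | $t^2$ | $4/9$ | $-10-3G-H/16$ |

Adding (12), we obtain

$$
-t^2\big(\tfrac5{16}H+G+\tfrac92\big)-t(C_i+C_j)G+tC_A\big(\tfrac{71}{36}G+3-\tfrac18H\big)-\tfrac19tT_fG .
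$$

At $d=4$ this is the second line of (8).

**Chain graphs.** Let the gluon nearest to the operator join $i$ and $j$. Let the second gluon, of momentum $l=|l|n$, join $j$ and $m$. Set $\mu=1$. A Feynman parameter gives

$$
\int_k\frac{k_\alpha(k+l)_\beta}{k^4(k+l)^2}=(l^2)^{-\varepsilon}\Big[\tfrac14\Big(\frac1\varepsilon+2\Big)\delta_{\alpha\beta}-\tfrac12n_\alpha n_\beta+O(\varepsilon)\Big].
$$

The inner loop is therefore $-a\,t_{ij}(l^2)^{-\varepsilon}(P/\varepsilon+F)$, where

$$
P=1+\tfrac14G_{ij},\qquad F=\tfrac12\big(G_{ij}+3-\Theta_{ij}(n)\big).
$$

We regulate the infrared region by $l^2>1$. For $h=1,2$ the radial integral is $\int_l(l^2)^{-2-(h-1)\varepsilon}=(1+\varepsilon)/(h\varepsilon)+O(\varepsilon)$. After subtraction of its subdivergence, the poles of the graph are those of

$$
a^2\,t_{ij}t_{jm}\,(1+\varepsilon)\Big[-\frac{P\langle\Theta_{jm}\rangle}{2\varepsilon^2}+\frac{\langle F\,\Theta_{jm}\rangle}{2\varepsilon}\Big].\tag{13}
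$$

The last average is needed only at $d=4$. On either chirality, $n_\alpha\gamma_{\alpha\mu}=i\sigma^ae^a_\mu$, where $e^a$ is an orthonormal frame normal to $n$. Thus $\Theta_{ij}=1-\sigma_i^aR^{ab}\sigma_j^b$. For equal chiralities $R=1$. For opposite chiralities $R$ is the rotation represented by the unit quaternion $n$, so that $\langle R\rangle=0$ and $\langle R^{ab}R^{cd}\rangle=\delta^{ac}\delta^{bd}/3$. It follows that

$$
\langle\Theta_{ij}\Theta_{jm}\rangle=(1-s_{ij})(1-s_{jm})+w_{ij}s_{im}.
$$

The coefficient of $a^2t_{ij}t_{jm}/\varepsilon$ in (13) is then

$$
-\tfrac12(1-s_{ij})\big(1-\tfrac32s_{jm}\big)+\tfrac12\big(1-\tfrac32s_{ij}\big)(1-s_{jm})-\tfrac14w_{ij}s_{im}=\tfrac14\big(s_{jm}-s_{ij}-w_{ij}s_{im}\big).
$$

The graph thus adds $t_{ij}t_{jm}(s_{ij}-s_{jm}+w_{ij}s_{im})$ to $\gamma^{(1)}$.

Now sum over the six orderings of a triple. The first two terms give $\sum_{\rm cyc}[t_{ij},t_{jm}](s_{ij}-s_{jm})$. This vanishes, since $[t_{ij},t_{jm}]=-if^{abc}T_i^aT_j^bT_m^c$ is invariant under cyclic permutations. What remains is the anticommutator term of (8).

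**Triple-gluon graph.** With $k_1+k_2+k_3=0$, this graph equals

$$
a^2[t_{ij},t_{jm}]\int_{k_1,k_2}\frac{(k\!\!\!/_1\gamma_\mu)_i(k\!\!\!/_2\gamma_\nu)_j(k\!\!\!/_3\gamma_\rho)_m\,\big[\delta_{\mu\nu}(k_1-k_2)_\rho+{\rm cyclic}\big]}{k_1^4k_2^4k_3^4}.
$$

It has no subdivergence. Its Dirac part is totally antisymmetric in $i,j,m$, which leaves only the structure

$$
W=(\gamma_{\mu\nu})_i(\gamma_{\nu\rho})_j(\gamma_{\rho\mu})_m=\tfrac18[G_{ij},G_{jm}]=2[s_{ij},s_{jm}].
$$

Put $\Delta=k_1^2k_2^2-(k_1\cdot k_2)^2$. The $\delta_{\mu\nu}$ term of the vertex contributes

$$
2k_{1\alpha}k_{2\beta}k_{1\lambda}k_{2\rho}\,(\gamma_{\alpha\mu})_i(\gamma_{\beta\mu})_j(\gamma_{\lambda\rho})_m ,
$$

whose angular average is $\Delta W/6$. The other two terms give the same. In four dimensions $\int_{k_1}\Delta/(k_1^4k_3^4)=3/2$, so the remaining integral produces the pole $3/(4\varepsilon)$. The graph is therefore $\frac{3a^2}{4\varepsilon}[t_{ij},t_{jm}][s_{ij},s_{jm}]$, which gives the last term of (8).

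Graphs on two disjoint pairs of lines factorize and have no simple pole in $Z$. This completes the derivation of (8).

**QED.** To include photons, replace $at_{ij}\to at_{ij}+a_eq_iq_j$ and $aC_i\to aC_i+a_eq_i^2$. Terms that contain $C_A$, $T_f$ or a colour commutator involve a single factor of the gauge group and have no mixed part. Hence $\gamma^{(e)}=-2\sum_{i<j}q_iq_js_{ij}$ and

$$
\begin{aligned}
\gamma^{(se)}={}&-3\sum_iC_iq_i^2+2\sum_{i<m}\sum_{j\ne i,m}w_{ij}s_{im}\,q_j(q_mt_{ij}+q_it_{jm})\\
&+\sum_{i<j}\Big\{2q_iq_jt_{ij}(4s_{ij}-12+15w_{ij})+4s_{ij}\big[(q_i^2+q_j^2)t_{ij}+(C_i+C_j)q_iq_j\big]\Big\}.
\end{aligned}\tag{14}
$$

### 3.2 The double beta decay operators

Let fields $1,2$ be the two $d$ fields and $3,4$ the two $\bar u$ fields. In sector V with $X\neq Y$ we interchange these roles. In sectors B and V, fields 1 and 2 are then identical, and fields $1,2,3$ have equal chirality and total spin $\frac12$. Field 4 has the same chirality in B and the opposite one in V.

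On colour singlets put

$$
z=t_{12}=t_{34},\qquad x=t_{13}=t_{24},\qquad y=t_{23}=t_{14}.
$$

These obey $x+y+z=-\frac43$, $z^2=\frac29-\frac13z$ and $x^2=\frac29-\frac76x$, with the same relation for $y$ as for $x$. Put also $s_z=s_{12}$, $s_x=s_{13}$ and $s_y=s_{23}$. In sectors B and V these sum to $-3$.

Let $c=\delta_{13}\delta_{24}$ and $\tilde c=\delta_{14}\delta_{23}$ be the two colour tensors. Let $\phi$ be the spin state in which the pair $(13)$ has spin zero. Decompose it as $\phi=\phi_0+\phi_1$ according to the spin of $(12)$. Fermi statistics gives

$$
O_+=(c+\tilde c)\phi_0,\qquad O_-=(c-\tilde c)\phi_1 .
$$

On these two operators $z={\rm diag}(\frac13,-\frac23)$ and $s_z={\rm diag}(-3,1)$. The colour Fierz identity and $s_x\phi=-3\phi$ give

$$
\begin{aligned}
(x-y)(c+\tilde c)&=-2(c-\tilde c),&(x-y)(c-\tilde c)&=-(c+\tilde c),\\
(s_x-s_y)\phi_0&=-2\phi_1,&(s_x-s_y)\phi_1&=-6\phi_0 .
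\end{aligned}
$$

We write matrices so that each row is the image of a basis operator. Then

$$
\begin{aligned}
D&=xs_x+ys_y+zs_z=\begin{pmatrix}-1&2\\3&\frac23\end{pmatrix},&
Q&=x^2+y^2+z^2=\tfrac{20}9+\tfrac56z,\\
E&=x^2s_x+y^2s_y+z^2s_z=\begin{pmatrix}-\frac13&-\frac73\\-\frac72&-2\end{pmatrix},&
K&=[z,y][s_z,s_y]=\begin{pmatrix}0&-4\\-6&0\end{pmatrix}.
\end{aligned}\tag{15}
$$

**Sector V.** Equation (7) gives $\gamma^{(0)}=-2D$. The terms of (8) are as follows.

- The four fields give $\Phi=\frac{376}3-\frac{16}3f$.
- The three pairs of equal chirality give $S=4E-12Q+(\frac29f-13)D$.
- The three pairs that contain field 4 give $3Q-24$.
- The chains are centred on field 4. Using $\{x,y\}=\frac{16}9-Q+\frac83z+2z^2$ and its permutations, they give $3Q-\frac{16}3+\frac83D+2E$.
- The triple-gluon graph gives $-3K$.

The sum is

$$
\gamma^{(1)}_{\rm V}=96-\tfrac{16}3f-6Q+6E+\big(\tfrac29f-\tfrac{31}3\big)D-3K .\tag{16}
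$$

This is the entry in Table 1. Substituting $O_+=\frac12(O_5+\hat O_4)$ and $O_-=\frac12(3O_5-\hat O_4)$ gives (6).

**Sector B.** Here $s_{34}=s_z$, $s_{24}=s_x$ and $s_{14}=s_y$. Thus $\gamma^{(0)}=-4D$ and $\gamma^{(1)}=\Phi+2S-12K$.

**Sectors A and C.** There are two spin-zero pairs, with colour operator $u=z$ in A and $u=x$ in C. The same steps give

$$
\gamma^{(0)}=12u,\qquad\gamma^{(1)}=56-\tfrac{16}3f+18Q-78u^2+\big(10-\tfrac43f\big)u .\tag{17}
$$

In A one has $z=\frac13$. In C the basis is $(c,\tilde c)$, in which

$$
x=\begin{pmatrix}-\frac43&0\\-\frac12&\frac16\end{pmatrix},\qquad z=\begin{pmatrix}-\frac16&\frac12\\\frac12&-\frac16\end{pmatrix}.
$$

**QED terms.** Let $p=q_1=q_2$ and $p'=q_3=q_4$, so that $\{p,p'\}=\{-\frac13,-\frac23\}$. The electron fields $5,6$ have charge $+1$.

In sectors A, B and C the electrons form a spin-zero pair. They add 6 to $\gamma^{(e)}$ and nothing to $\gamma^{(se)}$. With $D_0=zs_z$, eq. (14) gives

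$$
\begin{aligned}
\gamma^{(se)}_{\rm A}&=-64(p^2+p'^2)+20pp',\qquad\gamma^{(se)}_{\rm C}=-\tfrac{40}3-\tfrac{92}3x+2z,\\
\gamma^{(se)}_{\rm B}&=\tfrac59\big(16D_0-24z+\tfrac{32}3s_z-8\big)+8(D-D_0)-\tfrac{32}3(x+y)+\tfrac{128}{27}(s_x+s_y).
\end{aligned}\tag{18}
$$

In sector V the sets $(1235)$ and $(46)$ are spin singlets. Hence $s_{35}=s_z$, $s_{25}=s_x$, $s_{15}=s_y$ and $s_{46}=-3$, and

$$
\begin{aligned}
\gamma^{(e)}_{\rm V}={}&-2\big[(p^2+p')s_z+p(p'+1)(s_x+s_y)-3p'\big],\\
\gamma^{(se)}_{\rm V}={}&p^2\big(16D_0-24z+\tfrac{32}3s_z-8\big)+2p'^2(3z+xs_y+ys_x-4)+4(D-D_0)\\
&+pp'\big[(2s_z-18)(x+y)+(2z+\tfrac{32}3)(s_x+s_y)\big]\\
&+p\big[\tfrac{16}3(s_x+s_y)-6(x+y)\big]+p'\big[\tfrac{16}3s_z-16+2D-6z\big].
\end{aligned}\tag{19}
$$

Inserting the matrices above completes Table 1.

### 3.3 Checks

The scalar sectors must agree with the two-loop results of [9], which were obtained in the NDR scheme. If $O=(1+ar)O_{\rm NDR}$, then

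$$
\gamma^{(1)}-\gamma^{(1)}_{\rm NDR}=[r,\gamma^{(0)}]+2\beta_0r,\qquad\beta_0=11-\tfrac23f .\tag{20}
$$

In our bases, eqs. (2.20), (2.21) and (2.24) of [9] read

$$
\begin{aligned}
{\rm A}:&\ -7+\tfrac49f,\qquad\qquad
{\rm B}:\ \begin{pmatrix}\frac{254}3-\frac{44}9f&-\frac{1268}9+\frac{88}9f\\[2pt]-\frac{2326}9+\frac{116}9f&-\frac{52}3-\frac{40}{27}f\end{pmatrix},\\
{\rm C}:&\ \begin{pmatrix}-\frac{1343}6+\frac{68}9f&-\frac{225}2+4f\\[2pt]-99+\frac{22}3f&\frac{71}3-\frac{22}9f\end{pmatrix}.
\end{aligned}
$$

The terms of (20) proportional to $f$ fix

$$
r_{\rm A}=\tfrac{14}3,\qquad r_{\rm B}=\begin{pmatrix}\frac23&\frac{20}3\\[2pt]\frac{26}3&\frac83\end{pmatrix},\qquad r_{\rm C}=\begin{pmatrix}\frac{25}3&3\\5&\frac73\end{pmatrix}.\tag{21}
$$

The $f$-independent terms then give nine conditions with no free parameter, and all nine hold. Those of sector B test the triple-gluon term. Equation (21) also converts NDR matrix elements to our scheme.

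There are three further checks.

- The matrix $\gamma^{(0)}_{\rm V}$ agrees with eq. (16) of [5].
- Chains whose ends have spin one are not tested by (20). They occur in the $(1,\frac12)$ baryon operator, for which (8) gives $\frac{236}3-\frac{112}{27}f$, in agreement with [13].
- For $p=-p'=-\frac13$ and no electrons, sector A is the $\Delta S=2$ operator. We find $\gamma^{(e)}=\frac43$ and $\gamma^{(se)}=-\frac{148}9$, in agreement with eq. (51) of [14].

## 4. General $0\nu\beta\beta$-decay constraints

### 4.1 Evolution

At fixed $f$, and with $\beta_1=102-\frac{38}3f$, the NLL solution of (5) in QCD is

$$
U(\mu,\Lambda)=\big(1+a(\mu)J\big)\Big[\frac{a(\Lambda)}{a(\mu)}\Big]^{\gamma^{(0)T}/2\beta_0}\big(1-a(\Lambda)J\big),\tag{22}
$$

$$
2\beta_0J+[\gamma^{(0)T},J]=\frac{\beta_1}{\beta_0}\gamma^{(0)T}-\gamma^{(1)T}.
$$

The couplings are continuous at quark thresholds to this order.

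In sector V both matrices are symmetric in the basis $(O_+/\sqrt2,\ O_-/\sqrt3)$. The eigenvalues of $\gamma^{(0)}$ are $(1\pm\sqrt{241})/3$. In its orthonormal eigenbasis, $\gamma^{(1)}$ has off-diagonal entries $10\sqrt{6/241}$ and diagonal entries

$$
\tfrac{704}9-\tfrac{145}{27}f\pm\big(\tfrac{4172}9-\tfrac{241}{27}f\big)\big/\sqrt{241}.
$$

These values determine $J$, and Table 2 gives the resulting evolution from 1 TeV to 2 GeV.

The NLL terms depend on the scheme. This dependence cancels against one-loop corrections at the two ends of the evolution. Both corrections follow from inserting a form factor $\mathcal F(k^2)$ into (11). If $\int_k\mathcal F/k^4=-(1/\varepsilon+1+\ell)$, the spin-dependent part of the graph is

$$
\tfrac14\,a\,t_{ij}G_{ij}\Big(\frac1\varepsilon+\frac32+\ell\Big).\tag{23}
$$

We also need the value of $G_{ij}$ on a bilinear. Up to $O(\varepsilon^2)$ it is $12-14\varepsilon$ for a scalar and $-6\varepsilon$ for a vector.

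### 4.2 Low scale

The gradient flow [15] defines operators that are independent of the regularization and accessible on the lattice. It has been applied to scalar four-quark operators in [16]. Let $O_\tau$ be built from quark fields at flow time $\tau$.

Flow vertices contain no Dirac matrices. The only spin-dependent one-loop graph is therefore (23) with $\mathcal F=e^{-2\tau k^2}$, for which $\ell=\ln(2\mu^2\tau)+\gamma_E$. All other terms are multiples of $C_i$ or of $t_{ij}$, and they sum to $a\kappa\sum_iC_i$ with a universal number $\kappa$.

The flowed vector current thus equals $\zeta$ times the conserved one, where $\zeta=1+aC_F(\frac32+2\kappa)$. The constant $\kappa$ cancels in the ratio

$$
O^{\rm F}\equiv O_\tau/\zeta^2=\Big[1+a\Big(\frac{3+2\ell}4\gamma^{(0)}-3C_F\Big)\Big]O(\mu),\tag{24}
$$

which holds up to terms of order $a^2$ and $\tau$. Matrix elements of $O^{\rm F}$ can be used in (4) if $U$ is replaced, at $\ell=0$, by

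$$
U^{\rm F}=\big[1+a(\mu)\big(3C_F-\tfrac34\gamma^{(0)T}\big)\big]U .\tag{25}
$$

### 4.3 High scale

The matching depends on the model. As an example, let $\epsilon_5$ arise from a chain of three colour-neutral particles of mass $M$: a vector boson, a Majorana fermion and a scalar. The chain joins the current $J^\mu$ to the current $J$.

A gluon exchanged between the two currents gives (23) with $\mathcal F=(1+k^2/M^2)^{-3}$, for which $\ell=\ln(\Lambda^2/M^2)+\frac32$. The longitudinal part of the vector propagator drops out by current conservation. The spin-independent terms cancel because each current is a colour singlet.

Corrections within one current are scaleless. The corresponding parts of $Z^{-1}$ contribute $aC_F(3/\varepsilon-\frac72)$ for $J$ and $-\frac32aC_F$ for $J^\mu$. The pole is cancelled by the $\overline{\rm MS}$ counterterm of the Yukawa coupling. Hence

$$
\begin{pmatrix}\epsilon_5\\\hat\epsilon_4\end{pmatrix}_{\!\Lambda}=\Big[1-5C_Fa+\frac{3+2\ell}4\,a\,\big(\gamma^{(0)T}+6C_F\big)\Big]\begin{pmatrix}\epsilon_5^{\rm tree}\\0\end{pmatrix},\tag{26}
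$$

where $\epsilon_5^{\rm tree}$ contains the Yukawa coupling at the scale $\Lambda$.

As a check, apply the same steps to $W$ exchange in sector A at $\Lambda=M_W$. They give $1-a$. Conversion with $r_{\rm A}$ turns this into the known NDR coefficient $1+\frac{11}3a$ [17].

### 4.4 Limits

Let $T_{\rm exp}$ be a half-life limit, for instance $3.8\times10^{26}$ yr for $^{136}$Xe [18]. For one vector coupling at a time, eqs. (3) and (4) give

$$
|\epsilon_k(\Lambda)|<\frac{(G_{09}T_{\rm exp})^{-1/2}}{|\mathcal M_5U_{5k}+\hat{\mathcal M}_4U_{4k}|},\qquad k=4,5,\tag{27}
$$

with $U$ taken from Table 2. If several couplings are present, their amplitudes are added before (3) is applied.

For the model of Section 4.3 with $M=\Lambda=1$ TeV, eqs. (25) and (26) give the scheme-independent amplitude

$$
\mathcal A_V=\epsilon_5^{\rm tree}\big(1.653\,\mathcal M_5^{\rm F}-0.032\,\hat{\mathcal M}_4^{\rm F}\big).\tag{28}
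$$

At LL order the two coefficients are $1.483$ and $-0.027$. The ratio $|\hat{\mathcal M}_4/\mathcal M_5|$ is about 10 in [1]. For any complex ratio of modulus up to 10, the NLL amplitude exceeds the LL one by a factor between 1.09 and 1.13. The limit on $\epsilon_5^{\rm tree}$ is stronger by the same factor.

QED running from $M_W$ to 2 GeV changes the couplings by a relative amount of about $-0.0022\,\gamma^{(e)T}$, that is, by up to 2%. This effect is not included in Table 2, nor is electroweak running above $M_W$. A complete treatment at order $\alpha$ would also require QED corrections to the matching and to the matrix elements.

The hadronic matrix elements of the vector operators have, to our knowledge, not yet been computed from QCD. Their uncertainty exceeds the corrections found here, so we quote no new absolute limits.

## 5. Conclusion

We have derived the two-loop anomalous dimension (8) of a derivative-free product of fermion fields. From it we obtained the QCD and mixed QCD–QED evolution of all 24 short range $0\nu\beta\beta$ couplings. The QCD results for the scalar sectors agree with the literature after a change of scheme. The vector matrix (6) and the QED terms are, to our knowledge, new. With eqs. (3), (22) and (25), the short range superformula now holds at NLL order in QCD for an arbitrary combination of couplings.

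## References

[1] H. Päs, M. Hirsch, H.V. Klapdor-Kleingrothaus, S.G. Kovalenko, Phys. Lett. B 498 (2001) 35, hep-ph/0008182.

[2] M.L. Graesser, arXiv:1606.04549.

[3] L. Graf, F.F. Deppisch, F. Iachello, J. Kotila, arXiv:1806.06058; F.F. Deppisch, L. Graf, F. Iachello, J. Kotila, arXiv:2009.10119.

[4] G. Prézeau, M. Ramsey-Musolf, P. Vogel, Phys. Rev. D 68 (2003) 034016.

[5] V. Cirigliano, W. Dekens, J. de Vries, M.L. Graesser, E. Mereghetti, arXiv:1806.02780.

[6] L. Coraggio, J. de Vries, H. Hergert, E. Mereghetti, S. Pastore, arXiv:2612.04528.

[7] M. González, M. Hirsch, S.G. Kovalenko, arXiv:1511.03945.

[8] M. Ciuchini et al., Nucl. Phys. B 523 (1998) 501.

[9] A.J. Buras, M. Misiak, J. Urban, Nucl. Phys. B 586 (2000) 397, hep-ph/0005183.

[10] C. Ayala, G. Cvetič, L. González, arXiv:2001.04000.

[11] J. Aebischer, S. Datta, P. Morell, M. Pesut, J. Virto, arXiv:2608.19316.

[12] M.I. Buchoff, M. Wagman, Phys. Rev. D 93 (2016) 016005.

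[13] S. Kränkl, A. Manashov, Phys. Lett. B 703 (2011) 519, arXiv:1107.3718.

[14] J. Brod, S. Kvedaraitė, Z. Polonsky, arXiv:2108.00017.

[15] M. Lüscher, JHEP 08 (2010) 071; JHEP 04 (2013) 123.

[16] A. Suzuki, Y. Taniguchi, H. Suzuki, K. Kanaya, Phys. Rev. D 102 (2020) 034508; R.V. Harlander, F. Lange, Phys. Rev. D 105 (2022) L071504.

[17] A.J. Buras, P.H. Weisz, Nucl. Phys. B 333 (1990) 66.

[18] S. Abe et al. (KamLAND-Zen), arXiv:2406.11438.

## Tables

**Table 1.** Anomalous dimensions of the short range operators in the scheme of Section 3.1, with $dO/d\ln\mu=-\gamma O$. The bases are $(O_+,O_-)$ in sectors B and V, and $(O_1^{LR},\tilde O_1^{LR})$ in sector C. The entries do not depend on the electron chirality.

| Sector | $\gamma^{(0)}$ | $\gamma^{(1)}$ | $\gamma^{(e)}$ | $\gamma^{(se)}$ |
|---|---|---|---|---|
| A | $4$ | $\frac{287}3-\frac{52}9f$ | $\frac{28}3$ | $-\frac{280}9$ |
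| B | $\begin{pmatrix}4&-8\\-12&-\frac83\end{pmatrix}$ | $\begin{pmatrix}\frac{266}3-\frac{52}9f&-\frac{68}3+\frac89f\\-34+\frac43f&52-\frac{136}{27}f\end{pmatrix}$ | ${\rm diag}(\frac{28}3,\frac{76}9)$ | $\begin{pmatrix}-\frac{160}9&16\\24&\frac{88}{27}\end{pmatrix}$ |
| C | $\begin{pmatrix}-16&0\\-6&2\end{pmatrix}$ | $\begin{pmatrix}-\frac{117}2-\frac{32}9f&\frac{15}2\\-43+\frac23f&93-\frac{50}9f\end{pmatrix}$ | $\frac{26}3$ | $\begin{pmatrix}\frac{245}9&1\\\frac{49}3&-\frac{169}9\end{pmatrix}$ |
| V, $X=Y$ | $\begin{pmatrix}2&-4\\-6&-\frac43\end{pmatrix}$ | $\begin{pmatrix}\frac{268}3-\frac{50}9f&-\frac{68}3+\frac49f\\-34+\frac23f&\frac{604}9-\frac{140}{27}f\end{pmatrix}$ | ${\rm diag}(-\frac{22}3,-\frac{34}9)$ | $\begin{pmatrix}\frac{178}9&\frac{32}9\\\frac{16}3&\frac{148}{27}\end{pmatrix}$ |
| V, $X\neq Y$ | as for $X=Y$ | as for $X=Y$ | ${\rm diag}(-\frac43,-\frac{52}9)$ | $\begin{pmatrix}-\frac{134}9&\frac{56}9\\\frac{28}3&\frac{412}{27}\end{pmatrix}$ |

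**Table 2.** QCD evolution of $(\epsilon_5,\hat\epsilon_4)$ from 1 TeV to 2 GeV, from eqs. (22) and (25) with terms of order $a^2$ dropped. The inputs are $\alpha_s=0.0885,\ 0.1085,\ 0.225,\ 0.301$ at 1 TeV, $m_t$, $m_b$ and 2 GeV.

| | $U_{55}$ | $U_{54}$ | $U_{45}$ | $U_{44}$ |
|---|---|---|---|---|
| LL | 1.483 | 0.399 | −0.027 | 0.632 |
| NLL, scheme of Section 3.1 | 1.401 | 0.373 | −0.026 | 0.597 |
| NLL, flowed operators ($U^{\rm F}$) | 1.674 | 0.504 | −0.035 | 0.591 |
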